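# Longest Path on Interval Graphs in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a longest path of an $n$-vertex interval graph can be computed from an interval representation in $O(n\log^3 n)$ time. The best published bound is $O(n^4)$. Giannopoulou, Mertzios, and Niedermeier obtained $O(k^9n)$ for graphs that are $k$ vertex deletions away from a proper interval graph; our bound needs no parameter. The algorithm applies a single data reduction rule $n$ times. This produces another interval graph on $n$ vertices, whose clique number is the number of vertices in a longest path of the input. Within the same time bound we find a longest cycle, for which the known bound is $O(n^8)$, and we compute for all $k$ at once how many vertices can be covered by $k$ disjoint paths.

## 1 Introduction

A polynomial running time of high degree leaves open whether a problem is inherently far from linear time or just not well understood. Giannopoulou, Mertzios, and Niedermeier [7] proposed to study such problems with the tools of parameterized complexity, a program they called "FPT inside P". Their case study was Longest Path on Interval Graphs, which can be solved in $O(n^4)$ time [9]. After $O(n+|E|)$ preprocessing they solved it in $O(k^9n)$ time, where $k$ is the number of vertex deletions needed to obtain a proper interval graph. The question behind their work is which interval graphs admit a nearly linear algorithm. We prove that all of them do.

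**Related work.** On interval graphs, Hamiltonian cycles, Hamiltonian paths, and minimum path covers can be found by greedy algorithms in linear time [1, 4, 5, 10]; see [3] for an overview. These algorithms never have to decide which vertices to leave out. Uehara and Uno [16] asked whether a longest path can be found in polynomial time. Ioannidou, Mertzios, and Nikolopoulos [9] answered this with an $O(n^4)$-time dynamic program, which to our knowledge is still the fastest published algorithm. The same bound was later obtained for cocomparability graphs [12] and circular-arc graphs [11]. For Longest Cycle on interval graphs, Shang, Li, and Shi [14] gave an $O(n^8)$-time algorithm.

**Our contribution.** Our main result is a deterministic $O(n\log^3 n)$-time algorithm for Longest Path on Interval Graphs (Theorem 4). This is optimal up to the polylogarithmic factor.

In Section 2 we extend the problem by *tokens*. A token is an interval that earns one unit when the path passes from one vertex to the next inside it, but that cannot connect anything. We give a data reduction rule that deletes the vertex with the smallest right endpoint, enlarges some tokens, and creates one new token, without changing the optimum. When no vertex is left, the optimum is the largest number of tokens with a common point.

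One application of the rule may change $\Theta(n)$ tokens. In Section 3 we develop the amortized bounds which show that only $O(n\log^2 n)$ changes in total need individual treatment. In Section 4 we implement the rule and recover a longest path. In Section 5 we treat longest cycles, disjoint paths, and circular-arc graphs.

Several ingredients are classical. Traversing a path from left to right is the idea behind straight and normal paths [5, 9, 10]. Splitting a path at a long interval underlies the recurrences in [7, 9]. Our rule for selecting tokens is a form of the Moore–Hodgson scheduling rule [13], our pairing is a matching analogue of the rank profile matrix [6], and the analysis uses heavy paths [15]. The reduction to tokens, its amortized analysis, and the reduction from cycles to paths appear to be new.

**Notation.** We write $\mathrm{lp}(G)$ for the number of vertices in a longest path of $G$. An interval graph $G=(V,E)$ is given by closed intervals $u_i=[l_i,r_i]$, $1\le i\le n$, which we identify with its vertices. After sorting we may assume that the endpoints are the integers $1,\dots,2n$ and that $r_1<\dots<r_n$. We let $G_i$ be the subgraph induced by $u_1,\dots,u_i$. For a multiset $T$ of intervals, the *depth* $\mathrm{dep}_T(q)$ is the number of its members that contain the point $q$. Logarithms are binary.

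## 2 A data reduction on interval graphs

### 2.1 Schedules and tokens

We describe a path by the points at which it passes from one vertex to the next.

**Definition 1.** A *schedule* for a set $\mathcal U$ of intervals consists of points $q_0\le\dots\le q_s$, where $s\ge0$, and distinct intervals $v_1,\dots,v_s\in\mathcal U$ such that $[q_{j-1},q_j]\subseteq v_j$ for all $j$. We say that $v_j$ *serves* the *gap* $[q_{j-1},q_j]$.

**Lemma 1.** *A nonempty subset of $V$ is the vertex set of a path if and only if it is the set of intervals of a schedule.*

**Proof.** Consecutive intervals of a schedule share a point, so they form a path. Conversely, let $(v_1,\dots,v_s)$ be a path. Choose distinct points $p_0,\dots,p_s$ with $p_{j-1},p_j\in v_j$, and view $v_j$ as an edge between $p_{j-1}$ and $p_j$. Sort the points, and view the $s$ gaps between consecutive points as edges too.

Every set $W$ of path vertices is a forest on the points. An interval contains all gaps between its two points, so the gaps contained in members of $W$ connect each component of this forest. Hence there are at least $|W|$ such gaps. By Hall's theorem the vertices can be matched to gaps that they contain. ∎

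**Observation 1.** *If an unused interval of $\mathcal U$ contains a point of a schedule, then it can be added to the schedule by repeating that point.*

An *instance* $(T,\mathcal U)$ consists of a set $\mathcal U$ of intervals and a multiset $T$ of further closed intervals with integer endpoints, called *tokens*. We write $x=[a_x,e_x]$ for a token $x$. The *value* of a schedule for $\mathcal U$ is $s$ plus the number of tokens that contain at least one of its points. The largest value is $\mathrm{opt}(T,\mathcal U)$. Thus
$$\mathrm{opt}(\emptyset,V)=\mathrm{lp}(G)\qquad\text{and}\qquad \mathrm{opt}(T,\emptyset)=\max_q\mathrm{dep}_T(q).$$

Let $C_T(a,b)$ be the number of tokens contained in the open interval $(a,b)$. With $q_{-1}=-\infty$ and $q_{s+1}=\infty$, the value of a schedule equals
$$s+|T|-\sum_{j=0}^{s+1}C_T(q_{j-1},q_j).\tag{1}$$

### 2.2 Selecting and pairing tokens

Let $u=[l,r]$ be the interval of $\mathcal U$ with the smallest right endpoint. We assume that all tokens end before $r$ and that $l$ is not an endpoint of a token. Let $X$ consist of the tokens that contain $l$, and let $Y$ consist of those that start after $l$. All other tokens end before $l$.

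**Selection.** Scan the left endpoints $q$ of the tokens of $Y$ in increasing order. At $q$, while fewer than $\mathrm{dep}_Y(q)$ tokens have been selected so far, select an unselected $y\in Y$ with $a_y\le q$ and largest right endpoint. Its *time* is $t_y=q$. Let $S$ be the set of selected tokens.

Whenever we select at $q$, some unselected token contains $q$. Hence $a_y\le t_y\le e_y$ for all $y\in S$. Moreover $|S|=\max_q\mathrm{dep}_Y(q)$. We use the notation
$$X_a=\{x\in X:a_x>a\},\qquad Y_b=\{y\in Y:e_y<b\},\qquad S_b=S\cap Y_b,$$
$$D_b(q)=\mathrm{dep}_{Y_b}(q),\qquad N_b(q)=|\{y\in S_b:t_y\le q\}|.$$

**Lemma 2.** *For all $b$ and $q$ we have $D_b(q)\le N_b(q)$. Equality holds if $q=l$ or if $q=t_y$ for some $y\in S_b$.*

**Proof.** At $q=l$ both sides vanish. For $q\ge b$ we have $D_b(q)=0$, and no token of $S_b$ has time $q$. So let $q<b$, and let $H$ consist of the tokens of $Y$ with $a_y\le q$ and $e_y\ge b$. Then
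$$D_b(q)+|H|=\mathrm{dep}_Y(q)\le N_\infty(q)\le N_b(q)+|H|.$$
Suppose that some $y\in S_b$ is selected at $q$. The first inequality is then tight because a selection takes place at $q$. The second is tight because all tokens of $H$ were selected before $y$. ∎

We say that $x\in X$ *precedes* $y\in S$ if $e_x<t_y$. For $W\subseteq X$ and $A\subseteq S$, let $\nu(W,A)$ be the size of a maximum matching between $W$ and $A$ in the bipartite graph of this relation. Fix an order $x_1,x_2,\dots$ of $X$ by nonincreasing left endpoint.

**Definition 2.** A *pairing* is a set of disjoint pairs $(x,y)\in X\times S$ such that, for all $k$ and $b$,
$$|\{\text{pairs }(x_j,y):j\le k,\ y\in S_b\}|=\nu(\{x_1,\dots,x_k\},S_b).\tag{2}$$

A token need not precede its own partner. However, every pair $(x_k,y)$ satisfies $e_{x_k}<e_y$. Indeed, for $b=e_y+\frac12$, adding $x_k$ increases the right side of (2). So $x_k$ precedes some $y'\in S_b$, and $e_{x_k}<t_{y'}\le e_{y'}\le e_y$.

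**Greedy pairing.** Examine $x_1,x_2,\dots$ in turn. For every time $\tau$ of a selected token, maintain the *slack*
$$\sigma(\tau)=|\{\text{examined }x:e_x<\tau\}|-|\{\text{paired }y:t_y\le\tau\}|.$$
When $x_k$ is examined, first count it in $\sigma$. An unpaired $y\in S$ is then *eligible* if $\sigma(\tau)\ge1$ for all times $\tau\ge t_y$. If there is an eligible token, pair $x_k$ with one that has the smallest right endpoint.

**Lemma 3.** *The greedy procedure computes a pairing.*

**Proof.** The neighborhoods of the tokens of $S$ are nested. By Hall's theorem, $A\subseteq S$ can therefore be matched into $W\subseteq X$ if and only if
$$|\{y\in A:t_y\le\tau\}|\le|\{x\in W:e_x<\tau\}|$$
for every time $\tau$. Call $\tau$ *tight* for $(A,W)$ if equality holds. Slacks never become negative, so the paired tokens of $S$ can always be matched into the examined tokens.

We fix $b$ and prove (2) by induction on $k$. Let $W=\{x_1,\dots,x_{k-1}\}$ and $W'=W\cup\{x_k\}$. Let $A$ be the set of partners of tokens of $W$, and let $A'=A\cap S_b$, so that $|A'|=\nu(W,S_b)$. If $x_k$ receives a partner in $S_b$, then (2) follows, since $\nu$ grows by at most one.

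Otherwise no token of $S_b$ is eligible. Let $y\in S_b\setminus A$. Since $A'\cup\{y\}$ cannot be matched into $W$, some $\tau_0\ge t_y$ is tight for $(A',W)$. Since $y$ is not eligible, some $\tau_1\ge t_y$ is tight for $(A,W')$. As $A$ can be matched into $W$, this forces $e_{x_k}\ge\tau_1$.

If $e_{x_k}\ge\tau_0$, then $\tau_0$ is tight for $(A',W')$. If not, then $\tau_1<\tau_0$. The tightness of $\tau_0$ implies that every token of $A$ with time at most $\tau_0$ lies in $A'$, and so $\tau_1$ is tight for $(A',W')$. In both cases $A'\cup\{y\}$ cannot be matched into $W'$. The subsets of $S_b$ that can be matched into $W'$ are the independent sets of a matroid. Hence $|A'|=\nu(W',S_b)$. ∎

### 2.3 The data reduction

**Reduction Rule 1.** *Compute $S$ and a pairing. Delete $u$ from $\mathcal U$, and obtain $T'$ from $T$ as follows:*

- *for each pair $(x,y)$, extend $x$ to $[a_x,e_y]$;*
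- *extend each unpaired $x\in X$ to $[a_x,r]$;*
- *extend each $y\in S$ to $[l,r]$;*
- *create one new token $[l,r]$.*

*Here $e_y$ is the right endpoint of $y$ before the change. All other tokens stay as they are.*

**Observation 2.** *Tokens only grow. A token changes only if it meets $u$, and it gains only points of $u$.*

We abbreviate $C=C_T$ and $C'=C_{T'}$. The next lemma states the purpose of the rule: a gap that enters $u$ from the left obtains the benefit of one optimally placed extra point.

**Lemma 4.** *If $-\infty\le a<l\le b\le r$, then*
$$C'(a,b)=\min_{l\le q\le b}\bigl(C(a,q)+C(q,b)\bigr).$$
*The minimum is attained at every $q\in\{l\}\cup\{t_y:y\in S_b\}$ that minimizes, within this set, the function*
$$\varphi(q)=|\{x\in X_a:e_x<q\}|+|\{y\in S_b:t_y>q\}|.$$

**Proof.** For $l\le q\le b$, Lemma 2 gives
$$\begin{aligned}C(a,q)+C(q,b)&=C(a,l)+|\{x\in X_a:e_x<q\}|+|Y_b|-D_b(q)\\&\ge C(a,l)+|Y_b|-|S_b|+\varphi(q),\end{aligned}$$
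with equality for $q\in\{l\}\cup\{t_y:y\in S_b\}$. This set lies in $[l,b]$. It contains a minimizer of $\varphi$ over all real numbers, because $\varphi$ is constant up to $l$ and decreases only at the times $t_y$.

The tokens counted by $\varphi(q)$ form a vertex cover of the precedence graph between $X_a$ and $S_b$. Conversely, every vertex cover contains such a set: take as $q$ the smallest right endpoint of a token of $X_a$ outside the cover, or $q=r$ if there is none. By König's theorem, $\min\varphi=\nu(X_a,S_b)$.

The tokens of $T'$ inside $(a,b)$ are those inside $(a,l)$, those of $Y_b\setminus S_b$, and those $x\in X_a$ that have a partner in $S_b$. By (2), their number is $C(a,l)+|Y_b|-|S_b|+\nu(X_a,S_b)$. ∎

The selected tokens have also disappeared from later gaps. We compensate for this by moving points to the right. Put
$$c(b)=\max\{t_y:y\in S_b\},$$
with $c(b)=-\infty$ if $S_b=\emptyset$. Note that $c(b)<\min\{b,r\}$.

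**Lemma 5.** *Let $a\le q\le b$ with $q\in u$, and let $c=\max\{q,c(b)\}$. Then*
$$C'(a,c)+C(c,b)\le C'(a,q)+C'(q,b).$$

**Proof.** The tokens of $T'$ inside $(q,b)$ are exactly the unselected tokens of $Y$ inside $(q,b)$. If $c=q$, then no selected token lies inside $(q,b)$, as its time would exceed $q$. Hence $C(q,b)=C'(q,b)$, and we are done.

Now let $c=c(b)>q$. A token of $T'$ with right endpoint in $[q,c)$ is either an unselected token of $Y$ or has inherited the right endpoint of its partner. Therefore
$$C'(a,c)-C'(a,q)\le|Y_c|-|Y_q|.$$
By Lemma 2 we have $D_b(c)=N_b(c)=|S_b|$, and so
$$C(c,b)=|Y_b|-|Y_c|-|S_b|.$$
Finally, exactly $|Y_q|+D_b(q)$ tokens of $Y_b$ start at or before $q$. At least $N_b(q)\ge D_b(q)$ of them are selected. Hence
$$C'(q,b)\ge|Y_b|-|S_b|-|Y_q|.$$
These three relations give the claim. ∎

We can now prove that the rule is correct.

**Theorem 1.** $\mathrm{opt}(T,\mathcal U)=\mathrm{opt}(T',\mathcal U\setminus\{u\})$.

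**Proof.** A schedule with no point in $u$ does not use $u$. By Observation 2 it has the same value in both instances. So we only consider schedules with a point in $u$. We will use repeatedly that all intervals of $\mathcal U\setminus\{u\}$ end after $r$.

First take a schedule for $(T,\mathcal U)$. By Observation 1 we may assume that it uses $u$. Let $q_j$ be its first point in $u$. Then $u$ serves $[q_j,q_{j+1}]$ or a later gap. In the latter case we exchange $u$ and $v_{j+1}$, which is possible because $v_{j+1}\supseteq[q_j,r]$.

Now delete $u$ and $q_j$. If $j>0$, then $v_j$ contains the merged gap $[q_{j-1},q_{j+1}]$. Lemma 4 gives
$$C'(q_{j-1},q_{j+1})\le C(q_{j-1},q_j)+C(q_j,q_{j+1}).$$
No other term of the sum in (1) increases, because tokens only grow and the new token contains $q_{j+1}$. Since $s$ drops by one and $|T'|=|T|+1$, the value does not decrease.

Conversely, take a schedule for $(T',\mathcal U\setminus\{u\})$ whose points in $u$ are $p_1\le\dots\le p_k$. Let $p_0$ be the preceding point, or $-\infty$. Let $p_{k+1}$ be the following point, or $\infty$. Define $p'_{k+1}=p_{k+1}$ and
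$$p'_j=\max\{p_j,c(p'_{j+1})\}\qquad(j=k,\dots,1).\tag{3}$$
Then $p_j\le p'_j\le\min\{p'_{j+1},r\}$. For $j=k,\dots,1$, apply Lemma 5 with $(a,q,b)=(p_{j-1},p_j,p'_{j+1})$. This yields
$$C'(p_0,p'_1)+\sum_{j=1}^kC(p'_j,p'_{j+1})\le\sum_{j=0}^kC'(p_j,p_{j+1}).$$
By Lemma 4 there is $p'_0\in[l,p'_1]$ with $C(p_0,p'_0)+C(p'_0,p'_1)=C'(p_0,p'_1)$.

Replace $p_1,\dots,p_k$ by $p'_0,\dots,p'_k$, and let $u$ serve $[p'_0,p'_1]$. The interval that served $[p_0,p_1]$, if any, contains $[p_0,p'_0]$. For $j\ge1$, the interval that served $[p_j,p_{j+1}]$, if any, contains $[p'_j,p'_{j+1}]$. We thus obtain a schedule for $\mathcal U$. The other terms of (1) concern ranges that lie left of $l$ or right of $r$, where $C=C'$. So the value does not decrease. ∎

Let $T_0=\emptyset$. In *step $i$* we apply the rule to $T_{i-1}$ and $u_i$, obtaining $T_i$. The tokens of $T_i$ have left endpoints in $\{l_1,\dots,l_i\}$ and right endpoints in $\{r_1,\dots,r_i\}$, so the assumptions of Section 2.2 always hold. Since $T_i$ depends only on $G_i$, we obtain the following.

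**Corollary 1.** *For every $i$, $\mathrm{lp}(G_i)=\max_q\mathrm{dep}_{T_i}(q)$.*

For example, consider the claw with leaves $[2,3],[4,5],[6,7]$ and center $[1,8]$. The first three steps turn the leaves into tokens. The last step selects $[2,3]$. The final tokens are $[4,5],[6,7],[1,8],[1,8]$, and their maximum depth is $3$.

## 3 Fronts and amortized bounds

A token keeps its identity when it grows. The *front* $F_i$ consists of the tokens of $T_i$ with right endpoint $r_i$. They all contain $u_i$, after step $i$ and at all later times. We use three quantities:

- $f_i=|F_i|$;
- $\mu_i$, the number of tokens selected in step $i$;
- $d_i$, the maximum depth of $T_i\setminus F_i$ at a point of $u_i$.

**Lemma 6.** *For every step $i$:*

1. $f_i=1+\max_{q\in u_i}\mathrm{dep}_{T_{i-1}}(q)$;
2. *the number of pairs is at most $d_i$, and $d_i\le\mu_i$.*

**Proof.** The first claim is Lemma 4 with $a=-\infty$ and $b=r_i$. Every paired $x\in X$ contains $l_i$ and lies outside $F_i$, so there are at most $d_i$ pairs.

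Now let $q\in u_i$. A token of $T_i\setminus F_i$ that contains $q$ is either a paired $x\in X$ or an unselected token of $Y$. The former have distinct partners $y$ with $e_y\ge q$. The number of the latter is at most
$$N_\infty(q)-|\{y\in S:t_y\le q\le e_y\}|=|\{y\in S:e_y<q\}|.$$
Together there are at most $|S|=\mu_i$ such tokens. ∎

Let $K_i$ be the vertex set of the component of $G_i$ that contains $u_i$. By Observation 2, every token stays inside the union of the intervals in the component of the vertex that created it. So at most $|K_i|$ tokens of $T_i$ meet $u_i$. In particular, $f_i,d_i\le|K_i|$.

The set $K_i$ consists of $u_i$ and some components of $G_{i-1}$. Each of them equals $K_j$, where $j$ is its largest index. Let $K_{\pi(i)}$ be a largest of these components. If there is none, put $\pi(i)=0$, $K_0=F_0=\emptyset$, and $f_0=0$. Define
$$\zeta_i=\bigl(|K_i|-|K_{\pi(i)}|\bigr)+\bigl(f_i-f_{\pi(i)}\bigr).$$
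Both summands are positive, the second by Lemma 6(1).

**Lemma 7.** *We have $\sum_i\zeta_i\le2n(1+\log n)$. Moreover, if $g<h$ and $u_g\cap u_h\ne\emptyset$, then*
$$\min\{f_h-f_g,\ |K_g|\}\le\sum_{g<i\le h}\zeta_i.$$

**Proof.** The links from $\pi(i)$ to $i$ partition $\{1,\dots,n\}$ into chains. On a chain with last index $j$, the $\zeta_i$ sum to $|K_j|+f_j\le2|K_j|$. If this $K_j$ is absorbed later, then the resulting component is at least twice as large. Hence every vertex lies in at most $1+\log n$ such sets $K_j$. This proves the first claim.

For the second, let $g=i_0<\dots<i_t=h$ be the indices $i\in[g,h]$ with $u_g\in K_i$. Step $i_j$ absorbs $K_{i_{j-1}}$. If $\pi(i_j)=i_{j-1}$ for all $j$, then $f_h-f_g\le\sum_{j\ge1}\zeta_{i_j}$. Otherwise $K_g\subseteq K_{i_j}\setminus K_{\pi(i_j)}$ for some $j$, and then $|K_g|\le\zeta_{i_j}$. ∎

Next we define a forest on $\{1,\dots,n\}$. The *parent* of $g$ is the smallest $h>g$ with $l_h<l_g$, if there is one. In that case $u_g\subset u_h$. Let $\mathrm{prev}(h)$ be the largest $g<h$ with $l_g<l_h$, or $0$ if there is none. The descendants of $h$, including $h$ itself, are exactly the indices $i$ with $\mathrm{prev}(h)<i\le h$.

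The *heavy child* $\mathrm{hc}(h)$ is a child of $h$ with the most descendants. If $h$ is a leaf, put $\mathrm{hc}(h)=0$ and $\mu_0=0$. The next theorem bounds the quantity that will govern our running time.

**Theorem 2.** $\displaystyle\sum_{i=1}^n\bigl(\zeta_i+d_i+\mu_i-\mu_{\mathrm{hc}(i)}\bigr)=O(n\log^2n)$.

**Proof.** Let $z(h)$ be the sum of $\zeta_i$ over all descendants $i$ of $h$. We first show that
$$\mu_h\le2z(h).\tag{4}$$
There are $\mu_h$ tokens of $T_{h-1}$ that start after $l_h$ and have a common point $q$. Let $g=\mathrm{prev}(h)$. At most $h-1-g\le z(h)$ of these tokens were created after step $g$. Let $\beta$ be the number of the others, and assume $\beta>0$.

After step $g$, these $\beta$ tokens lay inside $(l_h,r_g]\subset u_g$. So $u_g$ meets $u_h$, none of these tokens belongs to $F_g$, and $\beta\le|K_g|$. In $T_{h-1}$ they all contain the point $\min\{q,r_g\}$ of $u_g\cap u_h$, and so do the tokens of $F_g$. Lemma 6(1) gives $\beta\le f_h-f_g$. Now Lemma 7 gives $\beta\le z(h)$, which proves (4).

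Next, let $h$ be the parent of $g$. Some point of $u_g\subset u_h$ has depth $f_g+d_g$ in $T_g$, and hence at least this depth in $T_{h-1}$. Thus $d_g\le f_h-f_g$. Since also $d_g\le|K_g|$, Lemma 7 gives
$$d_g\le\sum_{g<i\le h}\zeta_i.\tag{5}$$

The edges to heavy children partition the forest into paths. Consider one such path, with top node $h$. The ranges in (5) for its other nodes are disjoint and consist of descendants of $h$. Also $d_h\le\mu_h\le2z(h)$. So the $d_i$ on the path sum to at most $3z(h)$. The terms $\mu_i-\mu_{\mathrm{hc}(i)}$ on the path sum to $\mu_h\le2z(h)$.

Every index is a descendant of at most $1+\log n$ top nodes. Hence the sum of $z(h)$ over all top nodes is at most $(1+\log n)\sum_i\zeta_i$, which is $O(n\log^2n)$ by Lemma 7. ∎

## 4 Longest path on interval graphs

### 4.1 The algorithm for computing the tokens

Before step $i$ we store $T_{i-1}$ in three structures. Each operation mentioned below takes $O(\log n)$ time with standard augmented trees.

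- A stack holds the components $K_j$ of $G_{i-1}$ from left to right, each with its size and its front $F_j$. By Observation 2, this front has not changed since step $j$. Its common right endpoint is stored only once. Its tokens with equal left endpoint form a *bundle*. The bundles are kept in a balanced search tree, ordered by left endpoint, with multiplicities and subtree sums.
- A balanced search tree $B$ holds all other tokens individually, ordered by left endpoint. For any range of left endpoints, it reports a token with largest right endpoint.
- A segment tree $D$ holds the depths at $1,\dots,2n$. It supports adding a number to a range, finding the maximum, and finding the first position in a range whose value exceeds a given bound.

**Algorithm 1** (step $i$, with $l=l_i$ and $r=r_i$).

1. Pop all components that meet $u_i$. Let $F=F_{\pi(i)}$, and move the tokens of the other popped fronts into $B$. Note that $F\subseteq X\cup Y$.
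2. Extract the tokens of $X\setminus F$ from $B$. Subtract $X$ from $D$ on $[l,\infty)$, using one update per extracted token and one for all of $X\cap F$. Now $D$ equals $\mathrm{dep}_Y$ on $[l,\infty)$.
3. While $D(q)$ exceeds the number of selected tokens for some $q>l$, take the first such $q$ and carry out the selection at $q$. The next token to select is found by one query to $B$ and one to $F$, for left endpoints in $(l,q]$. From $B$, remove one token at a time. From a bundle, remove at once as many tokens as are needed and available. Each such removal is a *batch*.
4. Run the greedy pairing. Once a token of $X\cap F$ stays unpaired, skip all later tokens of $X\cap F$.
5. Move the unselected tokens of $Y\cap F$ into $B$. Put the paired tokens of $X$ into $B$, with their new right endpoints. Insert into $F$ the unpaired tokens of $X\setminus F$ and a bundle of $\mu_i+1$ tokens with left endpoint $l$. Set the common right endpoint of $F$ to $r$, update $D$, and push $K_i$ with front $F_i=F$.

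In line 4 we keep the slacks in a segment tree over the batches, ordered by time. The eligible tokens are the unpaired ones whose time is later than the last zero of $\sigma$. A second tree finds the smallest right endpoint among them. So examining one token takes $O(\log n)$ time.

Skipping is correct for the following reason. If $x_k$ stays unpaired, then for every $b$ it lies in the span of $x_1,\dots,x_{k-1}$ in the matroid with rank function $\nu(\cdot,S_b)$. A later token with the same right endpoint has the same neighbors, so it lies in this span too. Omitting it changes no right side of (2).

**Theorem 3.** *Algorithm 1 performs all $n$ steps in $O(n\log^3n)$ total time.*

**Proof.** Fix a step $i$, and let $F$ denote the set $F_{\pi(i)}$ throughout. Line 1 moves at most $\zeta_i$ tokens. The rest of the step uses $O(1)$ tree operations, plus $O(1)$ for each token of $X\setminus F$, each pair, each token of $F\setminus F_i$, and each batch. This includes the updates of $D$, since the tokens of $X\cap F$ that stay in the front need only one common update. We bound these numbers in turn.

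The tokens of $F\setminus F_i$ contain the point $r_{\pi(i)}\in u_i$. Hence $|F\setminus F_i|\le d_i$, and
$$|F_i\setminus F|=f_i-f_{\pi(i)}+|F\setminus F_i|\le\zeta_i+d_i.$$
There are at most $d_i$ pairs by Lemma 6. Each unpaired token of $X\setminus F$ enters $F_i$, so $|X\setminus F|\le\zeta_i+2d_i$.

It remains to count the batches. If $i$ is a leaf of the forest, there are at most $\mu_i=\mu_i-\mu_{\mathrm{hc}(i)}$ of them. Otherwise let $g=\mathrm{hc}(i)$. Let $R$ be the bundle of $F$ with left endpoint $l_g$, which may be empty. Let $\mu'$ be the number of selected tokens outside $R$.

We claim that there are at most $2\mu'+1$ batches. At most $\mu'$ batches come from outside $R$. Once the scan has passed $l_g$, at least $\mathrm{dep}_Y(l_g)\ge|R|$ tokens have been selected. So at most $\mu'$ tokens of $R$ are then unselected. Thus $R$ supplies at most one batch at time $l_g$ and at most $\mu'$ later ones, which proves the claim.

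To bound $\mu'$, consider the $\mu_g+1$ tokens that step $g$ made equal to $u_g$. All intervals $u_j$ with $g<j<i$ start after $l_g$. Hence these tokens still start at $l_g$, and they belong to $Y$ in step $i$. At most $d_i$ of them are unselected, since those contain $l_g\in u_i$ and lie outside $F_i$. At most $|F_i\setminus F|\le\zeta_i+d_i$ of them are selected but outside $F$. All the others are selected tokens of $R$. Therefore
$$\mu'\le\mu_i-\mu_g+\zeta_i+2d_i.$$

So step $i$ takes $O\bigl((\zeta_i+d_i+\mu_i-\mu_{\mathrm{hc}(i)})\log n\bigr)$ time, and Theorem 2 completes the proof. ∎

### 4.2 The general algorithm

We now undo the reductions to obtain the path itself.

**Theorem 4.** *Given an interval representation of an $n$-vertex interval graph $G$, a longest path of $G$, together with a schedule for it, can be computed in $O(n\log^3n)$ time. Given adjacency lists instead, a longest path can be computed in $O(|E|+n\log^3n)$ time.*

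**Proof.** An interval representation can be computed in $O(n+|E|)$ time [2], so it suffices to prove the first claim. We run Algorithm 1 and record all changes to the data structures, so that we can revisit the steps in reverse order within the same time bound.

A single point of maximum depth in $T_n$ is an optimal schedule for $(T_n,\emptyset)$. For $i=n,\dots,1$ we convert the current schedule as in the proof of Theorem 1. We keep its points in a balanced search tree, each with the interval that serves the gap to its right. If no point lies in $u_i$, there is nothing to do.

Otherwise we evaluate (3) without visiting all points in $u_i$. Process the batches of step $i$ by nonincreasing time. For a batch with time $t$ and right endpoint $e$, let $q$ be the last point of the schedule that is smaller than $t$. Let $b$ be its successor, or $\infty$ if it has none. If $q$ exists, $q\ge l_i$, and $e<b$, then move $q$ to $t$.

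We check by downward induction on $j$ that $p_j$ ends at $p'_j$. A batch moves only a point that lies before its time. So whenever $p_j$ plays the role of $q$, its successor never moves again and thus equals $p'_{j+1}$. Among the batches with $e<p'_{j+1}$, the first one processed has time $c(p'_{j+1})<p'_{j+1}$. By then the successor is already in its final position. This batch moves $p_j$ to $c(p'_{j+1})$ if $p_j$ is smaller, and no other batch moves $p_j$. This agrees with (3).

Next we find $p'_0$ by minimizing the function $\varphi$ of Lemma 4, with $a=p_0$ and $b=p'_1$. This takes one sweep over the batches and the sorted right endpoints of $X\setminus F$. The tokens of $X_a\cap F$ have a common right endpoint and are counted by one query to $F$. Finally we insert $p'_0$ together with $u_i$.

The conversion takes $O(\log n)$ time, plus $O(\log n)$ for each batch and each token of $X\setminus F$. This is within the bound for step $i$. At the end we have an optimal schedule for $(\emptyset,V)$, and by Lemma 1 its intervals form a longest path. ∎

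## 5 Cycles, disjoint paths, and circular-arc graphs

We first reduce Longest Cycle to Longest Path. For $i<n$ define
$$\tilde l_i=\max\Bigl\{l_i,\ \min_{j>i}l_j\Bigr\},\qquad\tilde u_i=[\tilde l_i,r_i].$$
Let $\tilde G$ be the interval graph of those $\tilde u_i$ with $i<n$ and $\tilde l_i<r_i$. Only the inclusion-maximal intervals change: each takes over the left endpoint of the next maximal interval. Hence all endpoints remain distinct.

**Lemma 8.** *If $G$ has a cycle with $s+1$ vertices, then $\tilde G$ has a path with $s$ vertices.*

**Proof.** Deleting vertices can only shorten the remaining $\tilde u_i$. So we may assume that the cycle is Hamiltonian. Then $G$ is connected, and $\tilde l_i<r_i$ for all $i<n$. Choose distinct points, one in the intersection of each two consecutive vertices of the cycle. The $n$ intervals become the edges of a cycle $\Gamma$ on these $n$ points. It suffices to match $\tilde u_1,\dots,\tilde u_{n-1}$ to the $n-1$ gaps between consecutive points.

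Suppose that Hall's condition fails, and let $W$ be the index set of a minimal violating family. Either this family is a single interval that contains no gap, or its members are linked through common gaps. In both cases its union is an interval $J$ that contains at most $|W|$ of the points.

The edges $u_j$ with $j\in W$ form a nonempty forest, so they cannot all be contained in $J$. Let $i\in W$ be the smallest index with $u_i\not\subseteq J$. Then $\tilde l_i=\min_{j>i}l_j$. Thus no $u_j$ with $j>i$ reaches left of $J$, and no $u_j$ with $j\le i$ reaches right of $J$. In particular, no edge of $\Gamma$ joins a point left of $J$ to a point right of $J$.

The $|W|-1$ edges $u_j$ with $j\in W\setminus\{i\}$ form a forest on the points in $J$. So either $J$ contains no point, or these edges form a spanning path of the points in $J$. The remaining edges of $\Gamma$ include $u_i$ and $u_n$, and they form a path or a cycle. The points outside $J$ appear consecutively on it, so they all lie on the same side of $J$. Each remaining edge contains such a point. Hence $u_n$ reaches left of $J$ or $u_i$ reaches right of $J$, a contradiction. ∎

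**Lemma 9.** *If $s=\mathrm{lp}(\tilde G)\ge2$, then a schedule of a longest path of $\tilde G$ can be turned into a cycle of $G$ with $s+1$ vertices in $O(n\log n)$ time.*

**Proof.** Let the schedule consist of $q_0,\dots,q_s$ and $\tilde v_1,\dots,\tilde v_s$, and let $v_j$ be the original interval of $\tilde v_j$. Let $\mathrm{top}(q)$ be the interval of $G$ with the largest index among those that start at or before $q$. Its shortened version, if it exists, starts after $q$. Hence $\mathrm{top}(q_j)$ differs from $v_1,\dots,v_{\min\{j+1,s\}}$. Moreover $\mathrm{top}(q_j)$ contains $q_j$, because some interval of $G$ does. Put $v_{s+1}=\mathrm{top}(q_s)$.

We claim that for each $1\le j\le s$ there is an index $\mathrm{next}(j)>j$ with $\mathrm{top}(q_{j-1})=v_{\mathrm{next}(j)}$. Let $u_i=\mathrm{top}(q_{j-1})$, and assume $u_i\ne v_{s+1}$. Then $u_i$ ends before $v_{s+1}$ does. Let $q_p$ be the last point of the schedule in $u_i$. The interval $v_{p+1}$ contains $q_p$ and ends after $u_i$. Hence $\tilde l_i\le q_p$, and $\tilde u_i$ contains $q_p$. Since the path is longest, Observation 1 shows that $\tilde u_i$ is used. This proves the claim.

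We now maintain, for some $k\ge2$, a path from $v_{k-1}$ to $v_k$ with vertex set $\{v_1,\dots,v_k\}$. We start with $k=\mathrm{next}(1)$ and the path $(v_{k-1},\dots,v_1,v_k)$, whose last two vertices contain $q_0$.

While $k\le s$, let $k'=\mathrm{next}(k)$. Attach $v_{k+1},\dots,v_{k'-1}$ to the end $v_k$. Attach $v_{k'}$ to the end $v_{k-1}$, which is possible because both contain $q_{k-1}$. Then continue with $k'$. When $k=s+1$, both ends contain $q_s$, and the path closes to a cycle. The values of $\mathrm{top}$ are found by binary search among the maximal intervals, and the rest takes linear time. ∎

By these lemmas, $G$ has a cycle if and only if $\mathrm{lp}(\tilde G)\ge2$, and a longest cycle then has $\mathrm{lp}(\tilde G)+1$ vertices. Theorem 4 gives the following.

**Theorem 5.** *Given an interval representation, a longest cycle of an interval graph can be computed in $O(n\log^3n)$ time.*

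Let $\mathrm{cov}_k(G)$ be the largest number of vertices covered by at most $k$ disjoint paths. The next result identifies these numbers with the Greene–Kleitman invariants [8] of the interval order on the final tokens.

**Corollary 2.** *Let $H$ be the intersection graph of $T_n$. For every $k\ge1$, $\mathrm{cov}_k(G)$ is the largest size of a union of $k$ cliques of $H$. The numbers $\mathrm{cov}_1(G),\dots,\mathrm{cov}_n(G)$ can be computed in $O(n\log^3n)$ total time.*

**Proof.** Add $k-1$ nested intervals that contain all of $V$. A longest path of the new graph has $\mathrm{cov}_k(G)+k-1$ vertices. By Theorem 1, applied to the first $n$ steps, this number equals $k-1$ plus the largest number of tokens of $T_n$ that are hit by $k$ points. Since the intervals of a clique have a common point, the first claim follows. For the second, add $n-1$ such intervals, run Algorithm 1 once, and apply Corollary 1 after each of the last $n$ steps. ∎

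Finally, Mertzios and Bezáková [11] showed that path problems on circular-arc graphs reduce to $O(n)$ instances on interval graphs, obtained by cutting the circle. We include a short proof of the version that we need.

**Corollary 3.** *Given an arc representation, a longest path of a circular-arc graph can be computed in $O(n^2\log^3n)$ time.*

**Proof.** Orient all arcs clockwise, and assume that their endpoints are distinct. For a point $p$ that is not an endpoint, shorten every arc containing $p$ so that it ends at $p$. This gives an interval subgraph $G^p$ of $G$, and there are at most $2n$ such graphs. It suffices to show that the vertex set of every path of $G$ is the vertex set of a path in some $G^p$.

For a path with $s$ vertices, choose $s+1$ distinct points as in Lemma 1, none of them an endpoint. They divide the circle into $s+1$ gaps. The argument of Lemma 1 assigns to the arcs of the path distinct gaps that they contain. Choose such an assignment that minimizes the sum of the distances from the start of each arc to its gap.

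Let $p$ be the point where the unassigned gap begins. Suppose that an arc contains $p$ and its gap comes after $p$ within the arc. Then it also contains the unassigned gap, and reassigning it lowers the sum. So this does not happen, and the assignment is a schedule for $G^p$. ∎

## 6 Outlook and Discussion

Longest Path on Interval Graphs, the first case study of "FPT inside P", needs no parameter to be solved in near-linear time. Even when a deletion set is given, the bound $O(k^9n)$ of [7] is asymptotically smaller than ours only for $k=o(\log^{1/3}n)$. It is fitting that our algorithm is again a data reduction, one of the tools that [7] advocated for polynomial-time problems.

We leave three questions open. First, can the logarithmic factors be removed when the endpoints are given in sorted order? Two of them come from Theorem 2, which we do not know to be tight. Second, is there a near-linear algorithm for arbitrary vertex weights? Our amortization counts unit tokens, so it does not give a bound that is independent of the weights. Third, do circular-arc graphs and cocomparability graphs admit near-linear algorithms? For cocomparability graphs one would need a substitute for the linear order of points on which Lemmas 4 and 5 rely.

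## References

[1] S. R. Arikati and C. Pandu Rangan. Linear algorithm for optimal path cover problem on interval graphs. *Information Processing Letters* 35:149–153, 1990.

[2] K. S. Booth and G. S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. *Journal of Computer and System Sciences* 13:335–379, 1976.

[3] H. Broersma, J. Fiala, P. A. Golovach, T. Kaiser, D. Paulusma, and A. Proskurowski. Linear-time algorithms for scattering number and Hamilton-connectivity of interval graphs. arXiv:1301.5953, 2013.

[4] M.-S. Chang, S.-L. Peng, and J.-L. Liaw. Deferred-query: an efficient approach for some problems on interval graphs. *Networks* 34:1–10, 1999.

[5] P. Damaschke. Paths in interval graphs and circular arc graphs. *Discrete Mathematics* 112:49–64, 1993.

[6] J.-G. Dumas, C. Pernet, and Z. Sultan. Fast computation of the rank profile matrix and the generalized Bruhat decomposition. *Journal of Symbolic Computation* 83:187–210, 2017.

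[7] A. C. Giannopoulou, G. B. Mertzios, and R. Niedermeier. Polynomial fixed-parameter algorithms: a case study for longest path on interval graphs. *Theoretical Computer Science* 689:67–95, 2017. arXiv:1506.01652.

[8] C. Greene and D. J. Kleitman. The structure of Sperner $k$-families. *Journal of Combinatorial Theory, Series A* 20:41–68, 1976.

[9] K. Ioannidou, G. B. Mertzios, and S. D. Nikolopoulos. The longest path problem has a polynomial solution on interval graphs. *Algorithmica* 61:320–341, 2011.

[10] J. M. Keil. Finding Hamiltonian circuits in interval graphs. *Information Processing Letters* 20:201–206, 1985.

[11] G. B. Mertzios and I. Bezáková. Computing and counting longest paths on circular-arc graphs in polynomial time. *Discrete Applied Mathematics* 164:383–399, 2014.

[12] G. B. Mertzios and D. G. Corneil. A simple polynomial algorithm for the longest path problem on cocomparability graphs. *SIAM Journal on Discrete Mathematics* 26:940–963, 2012.

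[13] J. M. Moore. An $n$ job, one machine sequencing algorithm for minimizing the number of late jobs. *Management Science* 15:102–109, 1968.

[14] J. Shang, P. Li, and Y. Shi. The longest cycle problem is polynomial on interval graphs. *Theoretical Computer Science* 859:37–47, 2021.

[15] D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *Journal of Computer and System Sciences* 26:362–391, 1983.

[16] R. Uehara and Y. Uno. Efficient algorithms for the longest path problem. In *Proceedings of ISAAC 2004*, LNCS 3341, pages 871–883, 2004.
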